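\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zd}{\mathbb{Z}_d}
\newcommand{\Pg}{P_{\mathrm{guess}}}
\newcommand{\Hm}{H_{\min}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}

\title{The Exact Exponent of Quantum Min-Entropy Sampling\\
and Tight Bounds for Random Access Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $n$-bit string has min-entropy $cn$ relative to a quantum system.
We determine how much \emph{non-smooth} min-entropy is guaranteed to remain in $k$
randomly chosen bits. The best earlier bound, due to Dupuis, Fawzi and Wehner, is
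a factor of two away from the classical value, even for $k\ll n$.

We prove two sampling theorems. The first gives $-k\log(1-H^{-1}(c))$ bits for all
$k$ and $n$, with no error term. This rate is optimal for $k=o(n)$. The second
gives the optimal value up to an additive $O(\log n)$ for all $k$, $n$ and $c$.
Both extend to larger alphabets and to the sampling of entanglement.

It follows that a $k$-out-of-$n$ random access code with success probability
$p\geq 2^{-k}$ needs $(1-H(p^{1/k}))n$ qubits, and that the best quantum and
classical codes have the same success exponent. The agreement between quantum and
classical side information depends on the sampler: we give a simple sampler for
which their exponents differ.
\end{abstract}

\section{Introduction}

Consider a long secret $X\in\{0,1\}^n$ about which an adversary holds a quantum
system $Q$. The honest users can afford to read only $k$ positions. They choose a
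random set $T$ of this size in public, and they need $X_T$ to be hard to guess.
For classical $Q$, Nisan and Zuckerman \cite{NZ96} and Vadhan \cite{Vad04} showed
that the sample inherits entropy from $X$. K\"onig and Renner \cite{KR11} proved
that the entropy rate is preserved for quantum $Q$ as well. Their statement is
about the smooth min-entropy, and its smoothing error is too large to determine
the probability of guessing $X_T$.

That probability is $2^{-\Hm(X_T\mid TQ)}$. Assume $\Hm(X\mid Q)\geq cn$, and let
$H$ be the binary entropy function. Wullschleger \cite{Wul10} proved
\[ \Hm(X_T\mid TQ)\geq \frac{H^{-1}(c/2)}{6}\,k-5\;, \]
a result recently applied to strong converses in communication complexity
\cite{Sur26}. Dupuis, Fawzi and Wehner \cite{DFW15} obtained the bound
$-k\log(1-H^{-1}(c))-O(\log n)$ for the \emph{collision} entropy of the sample.
The min-entropy can be as small as half the collision entropy, so this gives half
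of that bound for $\Hm(X_T\mid TQ)$. For classical leakage there is no such loss,
as Bellare, Kane and Rogaway \cite{BKR16} showed by a reduction to Hamming balls
(see \cite{BD17} for larger alphabets). That approach conditions on the value of
the leakage, and so it does not apply when the measurement of $Q$ depends on $T$.

A special case is that of \emph{$k$-out-of-$n$ random access codes}, where $X$ is
uniform, $Q$ consists of $m$ qubits, and $X_T$ is to be recovered with average
probability $p$. For $k=1$ these codes were introduced in \cite{ANTV02}, and Nayak
\cite{Nay99} proved $m\geq(1-H(p))n$. Ben-Aroya, Regev and de~Wolf \cite{BRW08}
showed that for $\eta>2\ln2$ and large enough $n/k$,
\begin{equation}\label{eq:brw}
 p\leq C_\eta\Big(\frac12+\frac12\sqrt{\eta m/n}\Big)^k\;.
\end{equation}
This is non-trivial for $m<0.72n$, while \cite{Wul10,DFW15} give exponential decay
at every storage rate below $1$. None of these bounds has the optimal exponent.

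\subsection{Contribution}

We find the optimal exponent for both problems. For $\gamma\in(0,1)$ and
$c\in[0,1]$ let
\[ R(\gamma,c):=c-(1-\gamma)\,
   H\Big(\min\Big\{\frac{H^{-1}(c)}{1-\gamma},\frac12\Big\}\Big)\;,
   \qquad R(1,c):=c\;. \]
The binary case of Theorems~\ref{thm:clean}, \ref{thm:exact} and \ref{thm:tight}
reads as follows.

\begin{corollary}\label{cor:main}
Let $\rho_{XQ}$ be a cq-state with $X\in\{0,1\}^n$ and $\Hm(X\mid Q)\geq cn$. If
$T$ is uniform among the subsets of $[n]$ of size $k\geq1$, then
\[ \Hm(X_T\mid TQ)\geq\max\Big\{k\log\frac1{1-H^{-1}(c)}\,,\;
   nR(k/n,c)-\frac12\log(8k)\Big\}\;. \]
Even without side information, the second bound is attained up to an additive
$O(\log n)$ for all $n,k,c$. The first is attained up to a factor $1+o(1)$ for
fixed $c\in(0,1)$ and $k=o(n)$.
\end{corollary}

For $c=1/2$ and $k=o(n)$, the optimal rate is thus $0.168$ bits per sampled bit.
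The rates from \cite{Wul10} and \cite{DFW15} are $0.007$ and $0.084$. For $k=n/2$
the optimal rate rises to $0.24$.

\begin{corollary}\label{cor:rac}
Let $p^*$ be the best success probability of a $k$-out-of-$n$ random access code
on $m\leq n$ qubits, and let $c:=1-m/n$. Then $p^*\leq(1-H^{-1}(c))^k$ and
\[ \frac{1}{12n^2}\,2^{-nR(k/n,c)}\leq p^*\leq\sqrt{8k}\;2^{-nR(k/n,c)}\;. \]
If $k=o(n)$ and $c\to c_0\in(0,1)$, then $(p^*)^{1/k}\to1-H^{-1}(c_0)$. The lower
bounds on $p^*$ are achieved by classical codes.
\end{corollary}

The first inequality says that success probability $p\geq2^{-k}$ requires
\[ m\geq\big(1-H(p^{1/k})\big)\,n\;. \]
This is a lossless direct product version of Nayak's bound. By Pinsker's
inequality, it implies \eqref{eq:brw} for all $k$ with $\eta=2\ln2$ and $C_\eta=1$.

Section~\ref{sec:ext} gives the exact exponent for the entanglement sampling
problem of \cite{DFW15}. It also addresses the question about non-uniform samplers
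raised in \cite{Wul10}. We prove a sampling bound for expander walks, and we give
a sampler for which quantum side information is exponentially more useful than
classical side information.

Our proofs bound the $q$th moment of the operator that describes a correct guess.
High moments of such operators have been used for security against quantum advice
\cite{CGLQ20,Liu23,HJL26}. Here we compare them with their classical values
without any loss. For integer $q$ this is possible for every sampler
(Section~\ref{sec:int}). Samples of linear size require all real $q\geq1$. For
general samplers the comparison then fails, but we prove it for independent
sampling by means of a trace inequality (Section~\ref{sec:real}).

\section{Preliminaries}

All Hilbert spaces have finite dimension, $\log$ is to base $2$, and
$[n]:=\{1,\dots,n\}$. Strings are over the alphabet $\Zd$ with $d\geq2$. The
weight $|x|$ is the number of non-zero symbols of $x$, and $x_S$ is the restriction
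of $x$ to $S\subseteq[n]$. The function $H_d(u):=H(u)+u\log(d-1)$ is concave, and
it increases from $0$ to $\log d$ on $[0,1-1/d]$. We write $H_d^{-1}$ for its
inverse on this interval. The number $s(n,w):=\binom nw(d-1)^w$ of strings of
weight $w$ satisfies
\begin{equation}\label{eq:types}
 \frac{2^{nH_d(w/n)}}{n+1}\leq s(n,w)\leq2^{nH_d(w/n)}\;.
\end{equation}
We also use $\binom nk\geq2^{nH(k/n)}/\sqrt{8k}$ for $1\leq k\leq n$
\cite[Ch.~10, Lemma~7]{MS77}.

We write a cq-state as $\rho_{XQ}=\sum_x\proj x\otimes\rho_x$, so that
$\sum_x\tr\rho_x=1$. The guessing probability $\Pg(X\mid Q)$ is the maximum of
$\sum_x\tr(M_x\rho_x)$ over POVMs, and $\Hm(X\mid Q):=-\log\Pg(X\mid Q)$. By
\cite[Theorem~1]{KRS09}, $\Hm(X\mid Q)\geq h$ holds if and only if there is a state
$\sigma$ with
\begin{equation}\label{eq:sigma}
 \rho_x\leq2^{-h}\sigma\quad\text{for all }x\;.
\end{equation}
We restrict $Q$ to the support of $\sigma$, so that $\sigma$ is invertible. A
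\emph{sampler} is a random set $T\subseteq[n]$ that is independent of $XQ$. We have
\[ \Pg(X_T\mid TQ)=\sum_S\Pr[T=S]\,\Pg(X_S\mid Q)\;. \]

The Schatten norms $\|A\|_q:=(\tr|A|^q)^{1/q}$ obey H\"older's inequality. We need
three more standard facts \cite[Ch.~V]{Bha97}. Let $0<\theta\leq1$.
\begin{itemize}
\item[(F1)] If $0\leq A\leq B$, then $A^\theta\leq B^\theta$.
\item[(F2)] If $A\geq0$ and $V$ is an isometry, then
 $V^\dagger A^\theta V\leq(V^\dagger AV)^\theta$.
\item[(F3)] If $Y>0$ has eigenvalues $y_i$ and $K$ is Hermitian, then in the
 eigenbasis of $Y$ the derivative of $(Y+sK)^r$ at $s=0$ has entries
 $\frac{y_i^r-y_j^r}{y_i-y_j}K_{ij}$. The quotient means $ry_i^{r-1}$ if $y_i=y_j$.
\end{itemize}

\begin{lemma}\label{lem:power}
If $0\leq A\leq B$ and $r>0$, then $\tr A^{r+1}\leq\tr(AB^r)$.
\end{lemma}

\begin{proof}
For $r\leq1$ use (F1). For $r>1$, let $\ket e$ be a unit eigenvector of $A$ with
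eigenvalue $\lambda$. By convexity,
$\bra eB^r\ket e\geq\bra eB\ket e^r\geq\lambda^r$. Multiply by $\lambda$ and sum
over an eigenbasis.
\end{proof}

The next lemma reduces sampling to a moment estimate. For each $S$, fix an optimal
POVM $\{M^S_y\}_{y\in\Zd^S}$ for guessing $X_S$. For $q\geq1$ and $\sigma$ as in
\eqref{eq:sigma}, put
\[ N^S_y:=\sigma^{1/(2q)}M^S_y\,\sigma^{1/(2q)}\;. \]

\begin{lemma}\label{lem:holder}
Let $\Hm(X\mid Q)\geq h$, let $q\geq1$ be real, and let $w_S\geq0$ for
$S\subseteq[n]$. With $A_x:=\sum_Sw_SN^S_{x_S}$, we have
\[ \Big(\sum_Sw_S\,\Pg(X_S\mid Q)\Big)^q\leq2^{-h}\sum_x\tr A_x^q\;. \]
\end{lemma}

\begin{proof}
Let $\tau_x:=\sigma^{-1/(2q)}\rho_x\sigma^{-1/(2q)}\leq2^{-h}\sigma^{1-1/q}$. The
sum on the left equals $\sum_x\tr(\tau_xA_x)$, which settles the case $q=1$. For
$q>1$, Lemma~\ref{lem:power} with $r=1/(q-1)$ gives
\[ \sum_x\tr\tau_x^{r+1}\leq2^{-hr}\sum_x\tr(\tau_x\sigma^{1/q})=2^{-hr}\;. \]
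So $\|\bigoplus_x\tau_x\|_{r+1}\leq2^{-h/q}$. The exponents $r+1$ and $q$ are
conjugate, and the claim is H\"older's inequality for $\bigoplus_x\tau_x$ and
$\bigoplus_xA_x$.
\end{proof}

\section{Sampling Bounds from Integer Moments}\label{sec:int}

For a sampler $T$, define
\[ a(x):=\Pr[x_T=0]\;,\qquad Z_q:=\sum_{x\in\Zd^n}a(x)^q\;,\qquad Z_0:=d^n\;. \]
These are the moments for an adversary who always guesses the zero string. We show
that no quantum strategy has larger integer moments. The argument is an operator
form of the majorant property of Hardy and Littlewood \cite{HL35}. For later use
we include the classical case, which is a shifting argument in the spirit of
\cite{BKR16}.

\begin{theorem}\label{thm:moment}
Let $\Hm(X\mid Q)\geq h$. For every sampler $T$ and every integer $q\geq1$,
\[ \Pg(X_T\mid TQ)^q\leq2^{-h}Z_q\;. \]
If $Q$ is classical, this holds for every real $q\geq1$.
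\end{theorem}

\begin{proof}
By Lemma~\ref{lem:holder}, it is enough to show $\sum_x\tr A_x^q\leq Z_q$ for
$A_x=\E_TN^T_{x_T}$.

Let $\omega:=e^{2\pi i/d}$. For $u\in\Zd^n$ supported in $S$, let
$W^S_u:=\sum_y\omega^{-u_S\cdot y}M^S_y$. For unit vectors $\phi$ and $\psi$, the
Cauchy--Schwarz inequality gives
\[ |\bra\phi W^S_u\ket\psi|\leq
 \sum_y\sqrt{\bra\phi M^S_y\ket\phi\,\bra\psi M^S_y\ket\psi}\leq1\;. \]
Hence $\|\sigma^{1/(2q)}W^S_u\sigma^{1/(2q)}\|_q\leq1$ by H\"older's inequality.
Fourier inversion gives $A_x=\sum_u\omega^{u\cdot x}F_u$ and
$a(x)=\sum_u\omega^{u\cdot x}f_u$, where
\[ F_u:=\sum_{S\supseteq\mathrm{supp}(u)}\frac{\Pr[T=S]}{d^{|S|}}\,
 \sigma^{1/(2q)}W^S_u\sigma^{1/(2q)}\;,\qquad
 f_u:=\sum_{S\supseteq\mathrm{supp}(u)}\frac{\Pr[T=S]}{d^{|S|}}\;. \]
We have $\|F_u\|_q\leq f_u$. By H\"older's inequality for $q$ factors,
\[ \sum_x\tr A_x^q=d^n\!\!\sum_{u_1+\dots+u_q=0}\!\!\tr(F_{u_1}\cdots F_{u_q})
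 \leq d^n\!\!\sum_{u_1+\dots+u_q=0}\!\!f_{u_1}\cdots f_{u_q}=Z_q\;. \]

If $Q$ is classical, we may take $\sigma$ and all $M^S_y$ to be diagonal. Then
$\sum_x\tr A_x^q$ is an average of sums $\sum_x(\E_Tm_T(x_T))^q$, where each $m_S$
is a distribution on $\Zd^S$. Fix $i\in[n]$, and modify every $m_S$ with $i\in S$
by resetting the $i$th symbol of its outcome to $0$. When all symbols of $x$
except $x_i$ are fixed, this replaces $d$ values $b+g_0,\dots,b+g_{d-1}$ with
$b,g_j\geq0$ by $b+\sum_jg_j,b,\dots,b$. By convexity, the sum of their $q$th
powers does not decrease. After we have done this for all $i$, the sum is $Z_q$.
\end{proof}

Optimizing over $q$ and rounding to an integer would leave an error term. We avoid
it by comparing consecutive moments.

\begin{theorem}\label{thm:clean}
Let $X\in\Zd^n$ and $\Hm(X\mid Q)\geq cn$ with $c\in[0,\log d]$. If $T$ is a uniform
subset of size $k\geq1$, then
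\[ \Pg(X_T\mid TQ)\leq\big(1-H_d^{-1}(c)\big)^k\;. \]
\end{theorem}

\begin{proof}
Here $a(x)=\binom zk/\binom nk$, where $z:=n-|x|$. For integers $q\geq1$ let
$\mu_q(x):=a(x)^q/Z_q$, and let $\mu_0$ be uniform. Put
\[ r_q:=Z_{q+1}/Z_q=\E_{\mu_q}a\;,\qquad\beta_q:=\E_{\mu_q}z/n\;. \]
We have $r_0=d^{-k}$, and $r_q$ is non-decreasing by Cauchy--Schwarz. Since
$a(0)=1$ and $a(x)<1$ for $x\neq0$, both $Z_q$ and $r_q$ tend to $1$.

We first show that
\begin{equation}\label{eq:negcor}
 r_q\leq\beta_q^k\;,
\end{equation}
using a standard convex ordering argument (cf.\ \cite{Whi85}). This is clear if
$q=0$ or $\beta_q=1$. Otherwise, let $\pi$ be the law of $z$ under $\mu_q$, and let
$\nu$ be the binomial law with parameters $n$ and $\beta_q$. They have the same
mean. The ratio $\pi(z)/\nu(z)$ is proportional to $\xi^z\binom zk^q$ for some
$\xi>0$. It vanishes for $z<k$ and is log-concave for $z\geq k$, so
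$J:=\{z:\pi(z)>\nu(z)\}$ is an interval. The sequence $\binom zk$ is convex in $z$.
Hence there is an affine function $\ell$ with $\binom zk\leq\ell(z)$ on $J$ and
$\binom zk\geq\ell(z)$ outside $J$. It follows that
\[ \binom nk(r_q-\beta_q^k)=
 \sum_z\big(\pi(z)-\nu(z)\big)\Big(\binom zk-\ell(z)\Big)\leq0\;. \]

Next, let $G(s):=nH_d(1-2^{s/k})$ for $s\in[-k\log d,0]$. With $\beta=2^{s/k}$,
\[ G'(s)=-\frac nk\,\beta\ln\frac{(d-1)\beta}{1-\beta}\;. \]
This is non-positive and decreasing for $\beta\in[1/d,1)$, so $G$ is decreasing and
concave. Under $\mu_q$, each symbol is $0$ with probability $\beta_q$. The Shannon
entropy of $\mu_q$ is therefore at most $nH_d(1-\beta_q)=G(k\log\beta_q)$, which is
at most $G(\log r_q)$ by \eqref{eq:negcor}. For $q\geq1$ this entropy equals
$\log Z_q-q\,\E_{\mu_q}\log a$. So Jensen's inequality gives
\begin{equation}\label{eq:corner}
 \log Z_q-q\log r_q\leq G(\log r_q)\;.
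\end{equation}
For $q=0$, both sides of \eqref{eq:corner} equal $n\log d$.

Now let $p:=\Pg(X_T\mid TQ)\geq d^{-k}$. If $p=1$, then Theorem~\ref{thm:moment}
with $q\to\infty$ gives $c=0$, and we are done. Otherwise, choose $q\geq1$ with
$r_{q-1}\leq p\leq r_q$, and let $F(s):=\log Z_q-qs$. Note that
\[ F(\log r_{q-1})=\log Z_{q-1}-(q-1)\log r_{q-1}\;. \]
By \eqref{eq:corner} for $q-1$ and for $q$, we have $F\leq G$ at both ends of
$[\log r_{q-1},\log r_q]$. As $F$ is affine and $G$ is concave, this holds on the
whole interval. Theorem~\ref{thm:moment} now yields
\[ cn\leq F(\log p)\leq G(\log p)=nH_d(1-p^{1/k})\;. \]
Since $1-p^{1/k}\leq1-1/d$, we conclude that $H_d^{-1}(c)\leq1-p^{1/k}$.
\end{proof}

\section{The Exact Exponent from a Trace Inequality}\label{sec:real}

If $k$ is proportional to $n$, the best $q$ is a constant and usually not an
integer. We proceed in two steps. First we bound all real moments for a sampler
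that takes each position independently. Then we extract the samples of size $k$.

The first step rests on the following lemma. For $d=2$ and $q\geq2$ it can be
deduced from Hanner's inequality for Schatten norms, which is due to Ball, Carlen
and Lieb \cite{BCL94} for $q\geq4$ and to Hein\"avaara \cite{Hei23} in general. We
give a direct proof for all $d$ and $q$.

\begin{lemma}\label{lem:trace}
Let $q\geq1$ be real, let $B,C_1,\dots,C_d\geq0$, and let $C:=\sum_jC_j$. Then
\[ \sum_{j=1}^d\|B+C_j\|_q^q\leq\big(\|B\|_q+\|C\|_q\big)^q+(d-1)\|B\|_q^q\;. \]
\end{lemma}

\begin{proof}
There is equality if $q=1$ or $C=0$. So let $r:=q-1>0$, $b:=\|B\|_q$ and
$g:=\|C\|_q>0$. By continuity we may assume $B>0$. We have
\[ \sum_j\big(\tr(B+C_j)^q-\tr B^q\big)=q\int_0^1\varphi(s)\,ds\;,\qquad
 \varphi(s):=\sum_j\tr\big(C_j(B+sC_j)^r\big)\;. \]
Since $q\int_0^1g(b+sg)^r\,ds=(b+g)^q-b^q$, it is enough to prove
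\begin{equation}\label{eq:phi}
 \varphi(s)\leq g\,(b+sg)^r\;.
\end{equation}
For $r\leq1$, (F1) and H\"older's inequality give
$\varphi(s)\leq\tr(C(B+sC)^r)\leq g\|B+sC\|_q^r$, and \eqref{eq:phi} follows.

Let $r>1$ and $\theta:=1-1/r$. Put $K:=\bigoplus_jC_j$ and
$Y:=\bigoplus_j(B+sC_j)$, so that $\varphi(s)=\tr(KY^r)>0$. By
Lemma~\ref{lem:power},
\begin{equation}\label{eq:K}
 \tr K^q\leq\sum_j\tr(C_jC^r)=g^q\;.
\end{equation}
For $y,z>0$, concavity of $v\mapsto v^\theta$ and convexity of $v\mapsto v^r$ give
\[ \frac{y^r-z^r}{y-z}=r\int_0^1\big(ty+(1-t)z\big)^{r\theta}\,dt
 \leq r\Big(\frac{y^r+z^r}2\Big)^{\theta}\;. \]
Consider the map $\mathcal L(A):=\frac12(Y^rA+AY^r)$ on the space of matrices with
the Hilbert--Schmidt inner product. The matrix units of the eigenbasis of $Y$ are
orthonormal eigenvectors of $\mathcal L$, with eigenvalues $(y_i^r+y_j^r)/2>0$.
So (F3) implies
\[ \varphi'(s)\leq r\,\langle K,\mathcal L^\theta K\rangle\;. \]

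We now pass to the eigenbasis of $K=\sum_l\kappa_l\proj{e_l}$. Let $V$ be the
isometry $\ket l\mapsto\proj{e_l}$, which maps the vector $(\kappa_l)_l$ to $K$.
The matrix $V^\dagger\mathcal LV$ is diagonal, with entries
$\eta_l:=\bra{e_l}Y^r\ket{e_l}$, and $\sum_l\kappa_l\eta_l=\varphi(s)$. By (F2),
H\"older's inequality and \eqref{eq:K},
\[ \langle K,\mathcal L^\theta K\rangle\leq\sum_l\kappa_l^2\eta_l^\theta
 =\sum_l(\kappa_l\eta_l)^\theta(\kappa_l^q)^{1/r}
 \leq\varphi(s)^\theta g^{q/r}\;. \]
Hence $(\varphi^{1/r})'\leq g^{q/r}=g^{1+1/r}$. Moreover,
$\varphi(0)=\tr(CB^r)\leq gb^r$. Integration gives
$\varphi(s)^{1/r}\leq g^{1/r}(b+sg)$, which is \eqref{eq:phi}.
\end{proof}

As in the proof of matrix hypercontractivity in \cite{BRW08}, we apply our
inequality to one position at a time.

\begin{lemma}\label{lem:product}
Let $X\in\Zd^n$ and $\Hm(X\mid Q)\geq h$. For all real $t>0$ and $q\geq1$,
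\[ \sum_{S\subseteq[n]}t^{|S|}\,\Pg(X_S\mid Q)\leq
 2^{-h/q}\big((1+t)^q+d-1\big)^{n/q}\;. \]
\end{lemma}

\begin{proof}
Let $\Gamma:=(1+t)^q+d-1$. Call a family of operators $L^S_y\geq0$, indexed by
$S\subseteq[n]$ and $y\in\Zd^S$, \emph{admissible} if $\|\sum_yL^S_y\|_q\leq1$ for
all $S$. The family $N^S_y$ is admissible because $\sum_yN^S_y=\sigma^{1/q}$. By
Lemma~\ref{lem:holder}, it is enough to show that every admissible family satisfies
\[ \sum_{x\in\Zd^n}\Big\|\sum_{S\subseteq[n]}t^{|S|}L^S_{x_S}\Big\|_q^q
 \leq\Gamma^n\;. \]
We use induction on $n$. The case $n=0$ is the definition of admissibility. For
$n\geq1$, the left side equals $\sum_{j\in\Zd}\|B+C_j\|_q^q$, where
\[ B:=\bigoplus_{x\in\Zd^{n-1}}\sum_{S\subseteq[n-1]}t^{|S|}L^S_{x_S}\;,\qquad
 C_j:=t\bigoplus_{x\in\Zd^{n-1}}\sum_{S\subseteq[n-1]}
 t^{|S|}L^{S\cup\{n\}}_{(x_S,j)}\;. \]
The two families $L^S_y$ and $\sum_jL^{S\cup\{n\}}_{(y,j)}$, with
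$S\subseteq[n-1]$, are admissible. Therefore $\|B\|_q^q\leq\Gamma^{n-1}$ and
$\|\sum_jC_j\|_q^q\leq t^q\Gamma^{n-1}$. Lemma~\ref{lem:trace} gives the bound
$\Gamma^n$.
\end{proof}

For $\gamma\in(0,1)$ and $c\in[0,\log d]$, define
\[ R_d(\gamma,c):=c-(1-\gamma)\,
 H_d\Big(\min\Big\{\frac{H_d^{-1}(c)}{1-\gamma},1-\frac1d\Big\}\Big)\;,
 \qquad R_d(1,c):=c\;. \]
Thus $R_2=R$. The next theorem is our main result.

\begin{theorem}\label{thm:exact}
Let $X\in\Zd^n$ and $\Hm(X\mid Q)\geq cn$ with $c\in[0,\log d]$. If $T$ is a uniform
subset of size $k\geq1$, then
\[ \Hm(X_T\mid TQ)\geq nR_d(k/n,c)-\frac12\log(8k)\;. \]
\end{theorem}

\begin{proof}
Let $\gamma:=k/n$, $\delta:=H_d^{-1}(c)$ and $p:=\Pg(X_T\mid TQ)$. The case
$\delta=0$ is trivial. Guessing the symbols outside $T$ at random shows
$p\leq d^{n-k}2^{-cn}$, which proves the claim if $\delta\geq(1-\gamma)(1-1/d)$.

Let $0<\delta<(1-\gamma)(1-1/d)$. Define $t>0$ and $q$ by
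\[ 1+t=\frac{1-\delta}{1-\delta-\gamma}\;,\qquad
 (1+t)^q=\frac{(d-1)(1-\delta)}\delta\;. \]
The upper bound on $\delta$ is equivalent to $(d-1)(1-\delta-\gamma)>\delta$, so
$q>1$. We have $(1+t)^q+d-1=(d-1)/\delta$ and
\[ \log\frac{d-1}\delta-H_d(\delta)=(1-\delta)\log\frac{(d-1)(1-\delta)}\delta
 =q(1-\delta)\log(1+t)\;. \]
Keeping only the sets of size $k$ in Lemma~\ref{lem:product}, we get
\[ \binom nk\,p\leq t^{-k}(1+t)^{(1-\delta)n}
 =2^{n(1-\delta)H(\gamma/(1-\delta))}\;. \]
The claim follows from $\binom nk\geq2^{nH(\gamma)}/\sqrt{8k}$ and
\[ H(\gamma)-(1-\delta)H\Big(\frac\gamma{1-\delta}\Big)
 =H(\delta)-(1-\gamma)H\Big(\frac\delta{1-\gamma}\Big)=R_d(\gamma,c)\;. \]
For the first equality, compute the entropy of the distribution
$(\gamma,\delta,1-\gamma-\delta)$ in two ways. For the second, note that the terms
with $\log(d-1)$ in $R_d$ cancel.
\end{proof}

The usual example of strings of low weight shows that Theorems~\ref{thm:clean} and
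\ref{thm:exact} are tight.

\begin{theorem}\label{thm:tight}
Let $T$ be a uniform subset of size $k\geq1$, and let $\delta:=H_d^{-1}(c)$.
\begin{enumerate}
\item[(a)] For all $n$, $k$ and $c\in[0,\log d]$, there is a random string
 $X\in\Zd^n$ with $\Hm(X)\geq cn$ and $\Pr[X_T=0]\geq2^{-nR_d(k/n,c)}/(3dn^2)$.
\item[(b)] For fixed $c\in(0,\log d)$ and $k=o(n)$, there are random strings with
 $\Hm(X)\geq cn$ and $\Pr[X_T=0]\geq(1-\delta-o(1))^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $N:=n-k$. If $N=0$, put $w:=0$. Otherwise put $u:=\min\{\delta n/N,1-1/d\}$
and $w:=\lfloor uN\rfloor$. Since $w\leq\delta n$, \eqref{eq:types} gives
$s(n,w)\leq2^{cn}\leq d^n$. So we can give each string of weight $w$ probability
$2^{-cn}$, and each other string at most that much. Then
$\Pr[X_T=0]\geq2^{-cn}s(N,w)$, which suffices if $N=0$.

For $N\geq1$, let $\epsilon:=u-w/N<1/N$. The concave function $H_d$ is subadditive,
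and $H_d(\epsilon)\leq\epsilon\log(ed/\epsilon)$. Hence
$NH_d(u)-NH_d(w/N)\leq\log(edN)$, and \eqref{eq:types} gives
\begin{equation}\label{eq:sphere}
 2^{-cn}s(N,w)\geq\frac{2^{-cn+NH_d(u)}}{edN(N+1)}
 \geq\frac{2^{-nR_d(k/n,c)}}{3dn^2}\;.
\end{equation}

(b) For large $n$, let $w$ be the least integer with $s(n,w)\geq n2^{cn}$. By
\eqref{eq:types}, $w/n\to\delta$. If $X$ is uniform on the strings of weight $w$,
then
\[ \Pr[X_T=0]=\binom{n-w}k\Big/\binom nk\geq\Big(\frac{n-w-k}n\Big)^k\;.\qedhere \]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Take $d=2$ in Theorems~\ref{thm:clean}, \ref{thm:exact} and \ref{thm:tight}.
\end{proof}

\section{Tight Bounds for Random Access Codes}

As in \cite{BRW08}, the success probability of a code is averaged over uniform
$x\in\{0,1\}^n$ and uniform sets of size $k$.

\begin{proof}[Proof of Corollary~\ref{cor:rac}]
For a code on $m$ qubits we have $\rho_x\leq2^{-n}I$. So \eqref{eq:sigma} holds with
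$\sigma=I/2^m$ and $h=n-m$, and the upper bounds follow from
Corollary~\ref{cor:main}.

For the lower bounds we use a covering code, as was done for $k=1$ in
\cite{ANTV02}. Fix $w$, and choose $2^m$ codewords independently and uniformly.
Encode $x$ by the index of a codeword at distance exactly $w$ from $x$, if there is
one. The decoder outputs the requested bits of this codeword. With
$\lambda:=2^{m-n}\binom nw$, such a codeword exists with probability at least
$1-e^{-\lambda}$. Some choice of the codewords therefore has success probability
at least
\[ (1-e^{-\lambda})\binom{n-w}k\Big/\binom nk
 =(1-e^{-\lambda})\binom{n-k}w\Big/\binom nw\;. \]
For $w$ as in Theorem~\ref{thm:tight}(a), we have $\lambda\leq1$ and hence
$1-e^{-\lambda}\geq\lambda/2$. The success probability is then at least
$\frac12\,2^{-cn}\binom{n-k}w$. This is at least $2^{-nR(k/n,c)}/(12n^2)$, by
\eqref{eq:sphere} if $k<n$ and trivially if $k=n$. For $w$ as in
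Theorem~\ref{thm:tight}(b), we have $\lambda\geq n$ and $w/n\to H^{-1}(c_0)$, which
gives the limit.
\end{proof}

The same upper bounds hold if sender and receiver share any amount of entanglement
and the message consists of $m$ classical bits. In that case
$\rho_x\leq2^{-n}I\otimes\tau$, where $I$ acts on the message and $\tau$ is the
receiver's part of the shared state. So again $\Hm(X\mid Q)\geq n-m$.

\section{Entanglement Sampling and Other Samplers}\label{sec:ext}

\subsection{Entanglement Sampling}

Let $A=A_1\cdots A_n$ consist of quantum systems of dimension $D$. For a state
$\rho_{AE}$, \cite[Theorem~2]{KRS09} states that
\begin{equation}\label{eq:krs}
 2^{-\Hm(A\mid E)}:=\min\{\tr\tau:\rho_{AE}\leq I\otimes\tau\}
 =\dim A\cdot\max_\Lambda\,\bra\Phi(\mathrm{id}\otimes\Lambda)(\rho_{AE})\ket\Phi\;.
\end{equation}
Here $\Lambda$ ranges over channels from $E$ to a copy $A'$ of $A$, and $\ket\Phi$
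is maximally entangled. As before, $2^{-\Hm(A_T\mid TE)}$ is the average of
$2^{-\Hm(A_S\mid E)}$ over the values $S$ of $T$. In \cite{DFW15}, the first of the
two bounds below was obtained for the collision entropy and the smooth min-entropy,
with additive losses. We obtain it for the non-smooth min-entropy, together with
the exact exponent.

\begin{corollary}\label{cor:ent}
Let $d:=D^2$, $c\in[0,\log d]$ and $\Hm(A\mid E)\geq n(c-\log D)$. If $T$ is a
uniform subset of size $k\geq1$, then
\[ \Hm(A_T\mid TE)+k\log D\geq\max\Big\{k\log\frac1{1-H_d^{-1}(c)}\,,\;
 nR_d(k/n,c)-\frac12\log(8k)\Big\}\;. \]
These bounds are tight in the sense of Theorem~\ref{thm:tight}.
\end{corollary}

\begin{proof}
We use superdense coding. Label the $D^2$ generalized Pauli operators by $\Zd$, with
$0$ for the identity, and let $U_x$ be their tensor product for a string $x$. Let
$X$ be uniform, and let $Q:=AE$ be in the state $U_x\rho_{AE}U_x^\dagger$. With
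$\tau$ optimal in \eqref{eq:krs}, we have $\rho_x\leq D^{-2n}I\otimes\tau$, and so
$\Pg(X\mid Q)\leq D^{-n}\tr\tau\leq2^{-cn}$.

To guess $X_S$, apply to $E$ the optimal channel for $\rho_{A_SE}$, and measure
$A_SA_S'$ in the orthonormal basis $\{U_y\ket\Phi\}_y$. By \eqref{eq:krs} this
succeeds with probability $D^{-k}2^{-\Hm(A_S\mid E)}$. Now apply
Theorems~\ref{thm:clean} and \ref{thm:exact}.

For tightness, take $X$ from Theorem~\ref{thm:tight} and
$\rho_{AE}:=\sum_x\Pr[X=x]\,U_x\proj\Phi U_x^\dagger$. Then
$\rho_{AE}\leq2^{-cn}I\otimes I$, so $\Hm(A\mid E)\geq n(c-\log D)$. The channel
that keeps only $E_S$ shows that $D^{-k}2^{-\Hm(A_S\mid E)}\geq\Pr[X_S=0]$.
\end{proof}

\subsection{Other Samplers}

Theorem~\ref{thm:moment} only needs the probability that $T$ misses a given set.
This leads to bounds for samplers that use little randomness.

\begin{corollary}\label{cor:walk}
Let $\kappa\in(0,1]$ and $k\geq1$, and let $T$ be a sampler with
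$\Pr[T\cap W=\emptyset]\leq(1-\kappa|W|/n)^k$ for all $W\subseteq[n]$. If
$X\in\{0,1\}^n$ and $\Hm(X\mid Q)\geq cn$ with $c\in[0,1]$, then
\[ \Pg(X_T\mid TQ)\leq e^{k^2/n}\big(1-\kappa H^{-1}(c)\big)^k\;. \]
\end{corollary}

\begin{proof}
We may assume $\delta:=H^{-1}(c)>0$. Let $\beta:=1-\kappa\delta\geq1/2$ and
$\zeta:=k\kappa/(n\beta)\leq2k/n$. From $1-v\leq e^{-v}$ we get
$a(x)\leq\beta^ke^{-\zeta(|x|-\delta n)}$, and so
$Z_q\leq\beta^{kq}e^{q\zeta\delta n}(1+e^{-q\zeta})^n$. Let
$\lambda:=\ln((1-\delta)/\delta)\geq0$, so that $2^c=e^{\delta\lambda}/(1-\delta)$.
Choose an integer $q\geq1$ with $\Delta:=q\zeta-\lambda\in[0,\zeta]$. Then
\[ 2^{-cn}Z_q\leq\beta^{kq}\big(e^{\delta\Delta}(1-\delta+\delta e^{-\Delta})\big)^n
 \leq\beta^{kq}e^{n\delta\Delta^2/2}\leq\beta^{kq}e^{k^2/n}\;, \]
and Theorem~\ref{thm:moment} applies.
\end{proof}

The hypothesis holds for the first $k$ vertices of a random walk, started
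uniformly, on a regular graph on $[n]$ whose non-trivial normalized eigenvalues are
at most $1-\kappa$ in absolute value \cite[Theorem~4.17]{Vad12}. For $k=o(n)$, a
constant-degree expander thus comes arbitrarily close to the rate of uniform
sampling, with $\log n+O(k)$ random bits.

Finally, we show that the restriction to integers in Theorem~\ref{thm:moment} is
necessary, and that quantum side information can change the exponent.

\begin{theorem}\label{thm:sep}
Let $n=2k$, and let $T$ contain one element of each pair $\{2i-1,2i\}$, chosen
independently and uniformly. There is a cq-state with $X\in\{0,1\}^n$ such that
\[ \Pg(X_T\mid TQ)\geq\Big(\frac{1.005^k}{k+1}\Big)^{2/5}\,\Pg(X'_T\mid TQ') \]
for every classical pair $X'Q'$ with $X'\in\{0,1\}^n$ and
$\Hm(X'\mid Q')\geq\Hm(X\mid Q)$.
\end{theorem}

\begin{proof}
Let $Q$ consist of $k$ qubits. We decode the $i$th pair from the $i$th qubit as in
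the $2\to1$ code of \cite{ANTV02}, by measuring the Pauli operator $\mathsf Z$ or
$\mathsf X$. Averaged over $T$, a correct guess is described by
\[ G_x:=\bigotimes_{i=1}^k\Big(\frac I2+
 \frac{(-1)^{x_{2i-1}}\mathsf Z+(-1)^{x_{2i}}\mathsf X}4\Big)\;. \]
With $u:=\cos(\pi/8)$ and $v:=\sin(\pi/8)$, its eigenvalues are
$p_w:=u^{2(k-w)}v^{2w}$, with multiplicities $\binom kw$. Choose $w$ to maximize
$\binom kwp_w^{5/2}$. Let $X$ be uniform, and given $X=x$ let $Q$ be maximally
mixed on the eigenspace of $G_x$ for $p_w$. Then $\Pg(X_T\mid TQ)\geq p_w$, and
\eqref{eq:sigma} holds with $\sigma=I/2^k$ and $2^h=2^k\binom kw$. By the binomial
theorem,
\[ 2^hp_w^{5/2}\geq\frac{(2u^5+2v^5)^k}{k+1}\geq\frac{1.362^k}{k+1}\;, \]
where we used $u^5+v^5=\sqrt{1+2uv}\,(1-uv-u^2v^2)$ and $uv=\sqrt2/4$. On the other
hand, the classical part of Theorem~\ref{thm:moment} gives
\[ 2^h\,\Pg(X'_T\mid TQ')^{5/2}\leq Z_{5/2}=(1+2\cdot2^{-5/2})^k\leq1.354^k\;. \]
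The claim follows since $1.362/1.354>1.005$.
\end{proof}

\section{Open Problems}

Theorems~\ref{thm:exact} and \ref{thm:tight} leave a polynomial factor in the
guessing probability undetermined. We do not know whether the quantum and classical
optima for uniform sampling are always within a constant factor. For general
samplers, Theorem~\ref{thm:moment} gives a bound but not necessarily the exponent.
In view of Theorem~\ref{thm:sep}, one may ask for a characterization of the
samplers whose quantum and classical exponents agree.

\end{document}
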